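\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\cal T}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\K}{\langle K\rangle}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large The Growth Rate of Backward Clusters\\[1mm] in a Dilute Gas of Hard Spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
ABSTRACT. The mean size of the backward cluster of a tagged hard sphere, computed from the homogeneous Boltzmann equation, was known to lie between two exponentials. We prove that it is asymptotic to $c\,e^{rt}$, where $r$ depends only on the temperature and is the unique positive eigenvalue of an explicit operator. This holds for every initial measure of positive temperature such that $\int v^2\log(1+v^2)\,df_0<\infty$. For all other data of finite energy the mean size is infinite at every positive time. For the system of $N$ spheres at equilibrium, we prove an exponential bound uniform in $N$ and $t$, and convergence to the kinetic prediction at all times.

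\section{Introduction}

Let $N$ hard spheres of diameter $\e$ move on the unit torus of $\R^3$ and collide elastically. Fix $t>0$ and follow the dynamics from time $t$ down to time $0$, keeping a list of particles. At first the list holds particle $1$ only. Whenever a listed particle collides with an unlisted one, the latter is added. The added particles form the {\em backward cluster} of particle $1$. We call $K^N_t$ their number and $\K^N_t$ its mean.

In the Boltzmann--Grad scaling $N\e^2=1$, $N\to\infty$, a homogeneous gas is described by
\begin{equation}\label{BE}
\pa_t f(v)=\int_{\R^3\times S^2}b\,\{f(v')f(v_1')-f(v)f(v_1)\}\,dv_1\,d\om\;,
\end{equation}
where $b=b(v,v_1,\om)=[(v-v_1)\cdot\om]_+$ and
\begin{equation}\label{coll}
v'=v-\om[\om\cdot(v-v_1)]\;,\qquad v_1'=v_1+\om[\om\cdot(v-v_1)]\;.
\end{equation}
Aoki, Pulvirenti, Simonella and Tsuji \cite{APST} associated to \eqref{BE} a mean cluster size $\K_t$, recalled in Section \ref{sec:pre}. For data $f_0$ with finite entropy and finite third moment, they proved
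$$e^{c_1t}-1\le\K_t\le c_2\,(e^{c_3t}-1)\;,$$
with positive constants depending on $f_0$. They conjectured that
\begin{equation}\label{rate}
r=\lim_{t\to\infty}\frac1t\log\K_t
\end{equation}
exists and is determined by the temperature. They left this open even for a Maxwellian, and they left open the relation between $\K_t$ and $\K_t^N$.

We prove the conjecture and find its exact range of validity. Section \ref{sec:eq} treats the Maxwellian and identifies the rate at unit temperature as an eigenvalue $r_1$. In Section \ref{sec:main} we take any probability measure $f_0$ with finite energy and temperature $1/\beta>0$. We show (Theorem \ref{thm:main}) that if
\begin{equation}\label{LlogL}
\int v^2\log(1+v^2)\,f_0(dv)<\infty\;,
\end{equation}
then, with an exponentially small relative error,
$$\K_t\sim c(f_0)\,e^{r_1t/\sqrt\beta}\;,\qquad 0<c(f_0)<\infty\;.$$
If \eqref{LlogL} fails, then $\K_t=\infty$ for every $t>0$.

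In Section \ref{sec:part} we return to the particle system. Under the Gibbs measure we prove (Theorem \ref{thm:part}) that
$$\K_t^N\le e^{Ct}-1\quad\mbox{uniformly in $N$ and $t$}\;,\qquad \lim_{N\to\infty}\K^N_t=\K_t\quad\mbox{for every $t$}\;.$$
In Section \ref{sec:num} we show that $r$ lies between $1.0385$ and $1.0408$ times the mean collision frequency, and we compare this with the simulations of \cite{APST}.

\bigskip
The closest later work is that of Pulvirenti and Simonella \cite{PS}. They proved at equilibrium that $\PP(K^N_t=k)\le Ct\exp(-k^{1/Ct}/4)$ for large $k$. This gives $\K^N_t=O(e^{Ct\log t})$ uniformly in $N$, and they suggested that the true growth is exponential. We start from their change of variables, and replace their partition of the time interval by an entropy inequality and Gronwall's lemma. The result is the exponential bound, together with an exponential tail.

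Lanford's theorem \cite{La} has been extended to long times near equilibrium, for a tagged particle \cite{BLLS,BGS} and for the covariance of the fluctuations \cite{BGSS}. It has also been extended far from equilibrium \cite{DHM}. Those theorems concern marginals and correlations, whereas $K^N_t$ is an unbounded functional of the collision history. Our convergence proof uses a balance equation for the density of histories, as is done for the Rayleigh gas in \cite{MST}. We close it by coupling two gases which differ by finitely many spheres. The symmetric clusters of \cite{PSW}, which percolate in finite time, are a different object.

\bigskip
Two questions on the particle system are not settled here. We prove convergence only at equilibrium; away from it we obtain the exponential bound, under the hypothesis on the marginals already used in \cite{PS}. Moreover, we identify the rate $r$ by letting $N\to\infty$ before $t\to\infty$. For $t$ of order $\log N$ we have only the upper bound, with a constant $C$ which is not sharp.

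\section{Preliminaries: the cluster hierarchy}\label{sec:pre}

Write $\rho=\rho(v)=(1+v^2)^{1/2}$, and $\rho_1,\rho',\rho_1'$ for its values at $v_1,v',v_1'$. Note that $|v-v_1|$ is bounded by both $\rho\rho_1$ and $\rho+\rho_1$. For a measure $F$ put $\|F\|_p=\int\rho^p\,d|F|$. Define the symmetric gain operator and the collision frequency by
$$\int\varphi\,dQ^+(F,G)=\frac12\int b\,[\varphi(v')+\varphi(v_1')]\,F(dv)G(dv_1)\,d\om\;,\qquad R(v,t)=\pi\int|v-v_1|\,f_t(dv_1)\;.$$
Then \eqref{BE} reads $\pa_tf=Q^+(f,f)-Rf$.

Let $f_0$ be a probability measure with finite energy, mean $\bar v$, and $3/\beta:=\int|v-\bar v|^2df_0>0$. The change of variables $v\to\sqrt\beta(v-\bar v)$, $t\to t/\sqrt\beta$ preserves \eqref{LlogL} and all the equations below. We therefore assume $\bar v=0$ and $\beta=1$, except in the statements of the theorems and in the comparison with simulations. Let $M$ be the standard Gaussian density. By Jensen's inequality, $\pi|v|\le R\le C\rho$.

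We use the following results of Lu and Mouhot (\cite{LM1} and \cite[Theorem on the sharp exponential relaxation rate]{LM2}; the latter builds on \cite{Mo}). There is a unique solution $f_t$ conserving mass, momentum and energy. It is continuous on $[0,\infty)$ in the norm $\|\cdot\|_2$, and
\begin{equation}\label{LM}
\|f_t\|_p\le C_p(1+1/t)^{p-2}\quad(p\ge2)\;,\qquad\|f_t-M\|_2\le Ce^{-2\lambda t}\;,
\end{equation}
where $\lambda>0$ is an absolute constant, which we may take less than $1$. The Cauchy--Schwarz inequality and the case $p=8$ give
\begin{equation}\label{relax}
\|f_t-M\|_5\le Ce^{-\lambda t}\;,\qquad t\ge1\;.
\end{equation}

The contribution $f^{(n)}$ of the clusters of size $n$ is defined in \cite{APST} by a tree expansion. Equivalently \cite[Sect.~4]{APST},
\begin{equation}\label{hier}
f^{(0)}_t=e^{-\int_0^tR}f_0\;,\qquad f_t^{(n)}=\int_0^te^{-\int_s^tR}\sum_{k+l=n-1}Q^+(f_s^{(k)},f_s^{(l)})\,ds\;.
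\end{equation}
One then sets $\K_t=\sum_nn\|f_t^{(n)}\|_0$.

We first check that no mass escapes to $n=\infty$, adapting the uniqueness argument of \cite{MW}. By induction on the partial sums, $g=\sum_nf^{(n)}\le f$. Moreover $\pa_tg=Q^+(g,g)-Rg$. Put $h=f-g\ge0$. By conservation of energy and dominated convergence,
\begin{equation}\label{start}
\|h_t\|_2\le\|f_t-f_t^{(0)}\|_2=\|f_0\|_2-\|f_t^{(0)}\|_2\to0\qquad(t\to0)\;.
\end{equation}
For $t>0$ all moments are finite, and for the collision invariants $\varphi=1,\rho^2$ we find
$$\frac d{dt}\int\varphi\,dh=\pi\int|v-v_1|\,\varphi(v)\,g(dv)\,h(dv_1)\;.$$
Let $\bar h(t)=\sup_{s\le t}\|h_s\|_2$. The choice $\varphi=1$ gives $\|h_t\|_0\le Ct\,\bar h(t)$. The choice $\varphi=\rho^2$ and \eqref{LM} then give
$$\frac d{dt}\|h_t\|_2\le\pi\|f_t\|_3\|h_t\|_0+C\|h_t\|_2\le C(1+t)\,\bar h(t)\;.$$
Hence $h=0$ by \eqref{start} and Gronwall's lemma.

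The numbers $\|f^{(n)}_t\|_0$ are thus the law of a finite random variable $K_t$. By \eqref{hier},
$$\frac d{dt}\PP(K_t\le n)=\pi\int|v-v_1|\Big(\sum_{k+l<n}f^{(k)}\otimes f^{(l)}-\sum_{k\le n}f^{(k)}\otimes f\Big)(dv\,dv_1)\le0\;.$$
Therefore $S(t):=1+\K_t\in[1,\infty]$ is nondecreasing.

Counting the tagged particle as well removes the source term from the equation studied in \cite{APST}. Set
$$G^n=\sum_{k\le n}(k+1)f^{(k)}\;,\qquad G=\lim_nG^n\ge f\;,$$
so that $\|G_t\|_0=S(t)$. From \eqref{hier} and the symmetry of $Q^+$,
\begin{equation}\label{Gn}
\pa_tG^n+RG^n=2\sum_{k+l<n}(k+1)\,Q^+(f^{(k)},f^{(l)})\le2Q^+(G^{n-1},f)\;.
\end{equation}
The middle term increases to $2Q^+(G,f)$. It follows that $G$ is the minimal nonnegative solution, in the integral form used in \eqref{hier}, of
$$\pa_tG+RG=2Q^+(G,f)\;,\qquad G_0=f_0\;.$$
The dual operator is
$$A_t\varphi(v)=\int b\,[\varphi(v')+\varphi(v_1')-\varphi(v)]\,f_t(dv_1)\,d\om\;.$$
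Conservation of energy gives
\begin{equation}\label{A2}
A_t\rho^2=\pi\int|v-v_1|\,\rho_1^2\,f_t(dv_1)\le\pi\|f_t\|_3\,\rho\;.
\end{equation}

Finally we recall Povzner's inequality in the sharp form of \cite{Bo}. Let an overline denote the average over $\om$ with weight $b$, and put $E=\rho^2+\rho_1^2$. Under this average $v'-v_1'$ is uniformly distributed on a sphere. Hence $\rho'^2$ and $\rho_1'^2$ equal $E/2\pm D\xi$, with $0\le D\le E/2$ and $\xi$ uniform in $[-1,1]$. For convex $\Psi$ this implies
\begin{equation}\label{Pov}
2\Psi(E/2)\le\overline{\Psi(\rho'^2)+\Psi(\rho_1'^2)}\le\frac2E\int_0^E\Psi(x)\,dx\le\Psi(0)+\Psi(E)\;.
\end{equation}

\section{The equilibrium case}\label{sec:eq}

When $f=M$ we write $\nu(v)$ for $R$, and $A=\T-\nu$ for $A_t$. Thus $\T\varphi=\int b\,M(v_1)[\varphi(v')+\varphi(v_1')]\,dv_1d\om$. It is classical \cite[Ch.~7]{CIP} that $\T$ is bounded and self-adjoint on $L^2(M\,dv)$, and that $\T\varphi(v)=\int\T(v,w)\varphi(w)\,dw$ with
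\begin{equation}\label{kernel}
\T(v,w)=\sqrt{\frac2\pi}\;\frac1{|v-w|}\exp\Big(-\frac{(w\cdot(v-w))^2}{2|v-w|^2}\Big)\;.
\end{equation}
So $A$ is self-adjoint on the domain of $\nu$ and bounded above. Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and the norm of $L^2(M\,dv)$. The usual symmetrization gives
\begin{equation}\label{form}
(\varphi,A\varphi)=\pi\int|v-v_1|\,\varphi\varphi_1\,MM_1\,dv\,dv_1-\frac14\int b\,(\varphi'+\varphi_1'-\varphi-\varphi_1)^2MM_1\,dv\,dv_1d\om\;.
\end{equation}

Since $|z|=c\int(1-\cos\xi\cdot z)\,|\xi|^{-4}d\xi$ with $c>0$, the first term is nonpositive when $(1,\varphi)=0$. The spectral subspace of $A$ for $(0,\infty)$ therefore has dimension at most one. On the other hand,
$$(1,A1)=\bar\nu:=\int\nu M\,dv=4\sqrt\pi>0\;.$$
Hence $A$ has a simple eigenvalue $r_1\ge\bar\nu$, and the rest of its spectrum lies in $(-\infty,0]$. Let $\phi$ be a real normalized eigenfunction. As the kernel \eqref{kernel} is positive, $|\phi|$ also maximizes \eqref{form}, so we may take $\phi\ge0$. Put $\kappa=(1,\phi)^2\in(0,1]$.

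Let $\psi_t$ be the minimal nonnegative solution, defined at every $v$ by iteration, of
$$\psi_t=e^{-\nu t}+\int_0^te^{-\nu(t-s)}\,\T\psi_s\,ds\;.$$
The iteration is the Dyson series of $e^{tA}1$, so $\psi_t=e^{tA}1$ almost everywhere. In particular
\begin{equation}\label{L2}
\|\psi_t-\sqrt\kappa\,e^{r_1t}\phi\|\le1\;.
\end{equation}
By \eqref{A2}, $e^{Ct}\rho^2$ is a supersolution, whence $\psi_t\le e^{Ct}\rho^2$.

To leave equilibrium we need \eqref{L2} in the norm $\|\varphi\|_*=\sup_v|\varphi|/\rho^4$. The passage to polynomial weights is in the spirit of \cite{Mo}.

\begin{lem}\label{lem:sup}
Let $\mu\ge0$, and suppose that at every $v$
$$\eta_t=e^{-(\nu+\mu)t}\eta_0+\int_0^te^{-(\nu+\mu)(t-s)}\,\T\eta_s\,ds\;.$$
If $\|\eta_t\|\le1$ for all $t$ and $\|\eta_t\|_*$ is locally bounded, then $\|\eta_t\|_*\le4\|\eta_0\|_*+C$ for all $t$.
\end{lem}

\noindent{\em Proof.} By \eqref{Pov} with $\Psi(x)=x^2$, we have $\limsup_{|v|\to\infty}\T\rho^4/(\nu\rho^4)\le2/3$. Also $\T(\rho^4{\bf 1}_{|w|>L})\le L^{-2}\,\T\rho^6$, which tends to zero locally uniformly as $L\to\infty$. Since $\inf\nu>0$, we can fix $L$ so that $\T(\rho^4{\bf 1}_{|w|>L})\le\frac34\nu\rho^4$ everywhere.

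By \eqref{kernel} and the Cauchy--Schwarz inequality, $|\T(\eta_s{\bf 1}_{|w|\le L})|\le C$. Thus $|\T\eta_s|\le\nu\rho^4(C+\frac34\|\eta_s\|_*)$. Inserting this in the equation gives
$$\sup_{s\le t}\|\eta_s\|_*\le\|\eta_0\|_*+C+\tfrac34\sup_{s\le t}\|\eta_s\|_*\;,$$
and the claim follows.\qed

Apply the lemma to $\eta_t=e^{-r_1t}\psi_t$ with $\mu=r_1$. This gives $\psi_t\le Ce^{r_1t}\rho^4$, and then $\phi\le C\rho^4$ almost everywhere by \eqref{L2}. We fix the version of $\phi$ which satisfies $\phi=\T\phi/(r_1+\nu)$ at every point. Then $\|\phi\|_*<\infty$, and by \eqref{kernel} $\phi$ has a positive lower bound on every ball. A second application of the lemma, with $\mu=0$, yields
\begin{equation}\label{point}
\psi_t=\sqrt\kappa\,e^{r_1t}\phi+\eta_t\;,\qquad\sup_{t\ge0}\|\eta_t\|_*<\infty\;.
\end{equation}

Since $2Q^+(\varphi M,M)=M\,\T\varphi$, minimality gives $G_t=\psi_tM$ when $f_0=M$. Hence $S(t)=(1,e^{tA}1)$, and the spectral theorem proves the following.

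\begin{thm}\label{thm:eq}
The operator $A$ has exactly one positive eigenvalue $r_1$. If $f_0$ is a Maxwellian with inverse temperature $\beta$, then for all $t\ge0$
$$\kappa\,e^{r_1t/\sqrt\beta}\le1+\K_t\le\kappa\,e^{r_1t/\sqrt\beta}+1-\kappa\;.$$
\end{thm}

\section{Asymptotics of the mean cluster size}\label{sec:main}

We now take a general datum $f_0$, normalized as in Section \ref{sec:pre}.

\step{Moments of $G$.} Since $G^n\le(n+1)f$, all moments of $G^n_t$ are finite for $t>0$. By \eqref{Gn},
\begin{equation}\label{sub}
\frac d{dt}\|G_t^n\|_p\le\int A_t\rho^p\,dG^n_t\;.
\end{equation}
Fix $t_0>0$. We use \eqref{Pov} with $\Psi(x)=x^3$, the inequality $\frac12E^3\le\frac34\rho^6+C\rho_1^6$, and \eqref{LM}. For $s\ge t_0/2$ they give
$$A_s\rho^6\le-\tfrac14R\rho^6+C\|f_s\|_7\,\rho\le-c\rho^7+C(t_0)\;.$$
Let $t\ge t_0$ and $S(t)<\infty$, and put $y(s)=\|G^n_s\|_6/S(t)$. For $s\le t$ we have $\|G^n_s\|_0\le S(t)$. So \eqref{sub} and H\"older's inequality imply $y'\le C(t_0)-cy^{7/6}$ on $[t_0/2,t]$. This bounds $y(t)$ independently of $y(t_0/2)$, $t$ and $n$. Therefore
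\begin{equation}\label{six}
\|G_t\|_6\le C(t_0)\,S(t)\;,\qquad t\ge t_0\;.
\end{equation}

In particular, suppose that $0<s<t$ and $S(t)<\infty$. Then $Q^+(G,f)$ and $RG$ are bounded on $[s,t]$ in the norm $\|\cdot\|_5$, and we may let $n\to\infty$ in \eqref{Gn}. We find that $G$ is Lipschitz on $[s,t]$ in that norm, and that
\begin{equation}\label{weak}
\int\varphi\,dG_t-\int\varphi\,dG_s=\int_s^t\int A_\tau\varphi\,dG_\tau\,d\tau\qquad\mbox{if }|\varphi|\le C\rho^5\;.
\end{equation}

\step{When the mean is finite.} Consider the condition
\begin{equation}\label{third}
\int_0^1\|f_t\|_3\,dt<\infty\;.
\end{equation}
By \eqref{start}, $\|G^n_s\|_2\to\|f_0\|_2$ as $s\to0$. So \eqref{sub} and \eqref{A2} give
$$S(t)\le\|G_t\|_2\le\|f_0\|_2\exp\Big(\pi\int_0^t\|f_s\|_3\,ds\Big)\;.$$
Under \eqref{third} this is finite for all $t$.

Conversely, let $S(t)<\infty$ for some $t>0$. Take $\varphi=\rho^2$ in \eqref{weak}, and use $G\ge f$ and \eqref{A2}. For all $0<s<t$,
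$$\infty>\|G_t\|_2\ge\int_s^t\int\rho^2R\,df_\tau\,d\tau\ge\pi\int_s^t(\|f_\tau\|_3-\|f_0\|_2)\,d\tau\;.$$
Letting $s\to0$ we obtain \eqref{third}.

Next we show that \eqref{third} is equivalent to \eqref{LlogL}. For densities this criterion goes back to Lu \cite{Lu}; here is a short proof. Let $\Psi(x)=x\log x$ and $H(t)=\int\Psi(\rho^2)\,df_t$, so that \eqref{LlogL} means $H(0)<\infty$. For $t>0$,
$$H'=\frac\pi2\int|v-v_1|\,\Delta\,f_t(dv)f_t(dv_1)\;,\qquad\Delta=\overline{\Psi(\rho'^2)+\Psi(\rho_1'^2)}-\Psi(\rho^2)-\Psi(\rho_1^2)\;.$$
Since $0\le\Psi''(x+y)\le1/(2\sqrt{xy})$,
\begin{equation}\label{super}
0\le\Psi(E)-\Psi(\rho^2)-\Psi(\rho_1^2)=\int_0^{\rho^2}\!\!\int_0^{\rho_1^2}\Psi''(x+y)\,dy\,dx\le2\rho\rho_1\;.
\end{equation}
Together with \eqref{Pov}, this gives $-E\log2\le\Delta\le2\rho\rho_1-E/2$. Using $\pi|v|\le R\le C\rho$ we deduce
$$-C\|f_t\|_3\le H'(t)\le C-c\|f_t\|_3\;.$$
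Thus \eqref{third} holds if and only if $H$ is bounded on $(0,1]$. In that case $H(0)<\infty$ by lower semicontinuity.

Suppose conversely that $H(0)<\infty$. Let $\Psi_L$ be the $C^1$ function equal to $\Psi$ on $[0,L]$ and affine beyond $L$. It satisfies \eqref{super}, so the corresponding $\Delta$ is at most $2\rho\rho_1$ by \eqref{Pov}. As $f$ is continuous at $t=0$ in $\|\cdot\|_2$, we get $\int\Psi_L(\rho^2)\,df_t\le H(0)+Ct$. Letting $L\to\infty$ shows that $H$ is bounded on $(0,1]$.

\step{Long times.} Assume \eqref{LlogL}. If $\|\varphi\|_*<\infty$, then $|(A_s-A)\varphi|\le C\|\varphi\|_*\|f_s-M\|_5\,\rho^5$. By \eqref{relax} and \eqref{six},
\begin{equation}\label{pert}
\Big|\int(A_s-A)\varphi\,dG_s\Big|\le Ce^{-\lambda s}S(s)\,\|\varphi\|_*\;,\qquad s\ge1\;.
\end{equation}
Let $\zeta$ stand for either $\psi$ or $\eta$ in \eqref{point}. Both solve $\pa_t\zeta=A\zeta$ at every $v$, and $|\pa_t\zeta|\le C\rho^5$ on bounded time intervals. Differentiating $s\mapsto\int\zeta_{t-s}\,dG_s$ by means of \eqref{weak}, we obtain
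\begin{equation}\label{duh}
\int\zeta_0\,dG_t=\int\zeta_{t-1}\,dG_1+\int_1^t\int(A_s-A)\zeta_{t-s}\,dG_s\,ds\;.
\end{equation}
With $\zeta=\psi$ this gives
$$e^{-r_1t}S(t)\le C+C\int_1^te^{-\lambda s}\,e^{-r_1s}S(s)\,ds\;,$$
so $S(t)\le Ce^{r_1t}$ by Gronwall's lemma. With $\zeta=\eta$, for which $\eta_0=1-\sqrt\kappa\,\phi$, it then gives
\begin{equation}\label{proj}
S(t)=\sqrt\kappa\int\phi\,dG_t+O(e^{(r_1-\lambda)t})\;.
\end{equation}

It remains to study $Y(t)=e^{-r_1t}\int\phi\,dG_t$. By \eqref{six}, for $t\ge1$ at least half the mass of $G_t$ lies in a fixed ball, on which $\phi$ is bounded below. Hence $e^{-r_1t}S(t)\le CY(t)$. Since $A\phi=r_1\phi$, formulas \eqref{weak} and \eqref{pert} give $|Y'|\le Ce^{-\lambda t}Y$. Therefore $Y(t)=Y_\infty(1+O(e^{-\lambda t}))$ with $0<Y_\infty<\infty$.

Inserting this in \eqref{proj} and restoring the temperature, we arrive at our main result.

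\begin{thm}\label{thm:main}
Let $f_0$ be a probability measure with finite energy and temperature $1/\beta>0$.
\begin{itemize}
\item[(i)] If \eqref{LlogL} holds, then $\K_t$ is finite for all $t$, and there is $c(f_0)\in(0,\infty)$ such that
$$\K_t=c(f_0)\,e^{r_1t/\sqrt\beta}\,\big(1+O(e^{-\lambda t/\sqrt\beta})\big)\qquad(t\to\infty)\;.$$
Here $r_1$ and $\lambda$ are absolute positive constants. In particular the limit \eqref{rate} exists and equals $r_1/\sqrt\beta$.
\item[(ii)] If \eqref{LlogL} fails, then $\K_t=\infty$ for every $t>0$, although $K_t$ is almost surely finite.
\end{itemize}
\end{thm}

Case (ii) occurs for smooth bounded densities with finite entropy, for instance for $f_0$ proportional to $\rho^{-5}\log^{-2}(2+v^2)$. The only data of finite energy left out are the point masses, for which there are no collisions.

\section{The particle system}\label{sec:part}

Let $N\e^2=1$ and $N\ge100$. The Gibbs measure of $n\le N$ spheres has density $Z_n^{-1}\prod_iM(v_i)$ on the non-overlapping configurations. Bounding the excluded volume, we have
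\begin{equation}\label{Z}
\tfrac12\le1-5\e\le Z_{n+1}/Z_n\le1\;,\qquad n<N\;.
\end{equation}
By stationarity and reversibility, $K^N_t$ has the same law as the size of the cluster built forward in time from $0$ to $t$. We work with the latter.

\step{Explorations.} Let finitely many points, called {\em probes}, move through a gas of $n$ spheres along piecewise linear paths, with velocities $u_j(s)$. When the centre of a sphere enters the ball of radius $\e$ around a probe, we remove the sphere from the gas. We then note the {\em event} $e=(s,j,\om,w)$: the time, the index of the probe, the direction from the probe to the sphere, and the velocity of the sphere. The sequence $\gamma=(e_1,\dots,e_k)$ of events, at times $t_1<\dots<t_k$, is the {\em record}.

Probes may appear and change velocity, according to a prescribed rule which involves only the events already noted. We require that, for some $X_0$,
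\begin{equation}\label{energy}
\sum_j\rho(u_j(s))^2\le X_0+2\sigma(s)\;,\qquad\sigma(s):=\sum_{t_i\le s}\rho(w_i)^2\;.
\end{equation}
On the records in $[0,t]$ define the measure
$$m_t(d\gamma)=\prod_{i=1}^kb\big(u_{j_i}(t_i^-),w_i,\om_i\big)\,M(w_i)\,dt_i\,d\om_i\,dw_i\;,$$
where a sum over $k$ and over the indices $j_i$ is understood.

The initial configuration is determined by the record, the labels of the removed spheres, and the state at time $t$ of the other $n-k$ spheres. Indeed, one runs the gas backwards and reinserts the removed spheres. Between events the flow preserves the Lebesgue measure and the energy. At an event, the position of the removed sphere is traded for $(t_i,\om_i)$, with Jacobian $\e^2b$. This is the change of variables of \cite[Sect.~3.1]{PS}. For a Gibbs gas, the law of the record is therefore
\begin{equation}\label{flux}
\frac{n!\,\e^{2k}}{(n-k)!}\,\frac{Z_{n-k}}{Z_n}\;a_t(\gamma)\,m_t(d\gamma)\ \le\ 2^k\,m_t(d\gamma)\;.
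\end{equation}
Here $a_t(\gamma)$ is the probability that the backward construction, started from a Gibbs gas of $n-k$ spheres, yields a configuration whose record is $\gamma$. The same formula with $t=t_k$ gives the law of the first $k$ events.

\begin{lem}\label{lem:gron}
Let the rule and $X_0$ depend on a random parameter $z$. Suppose that for every $s\le t$ the law of $z$ and of the record in $[0,s]$ is at most $B_0B^kP_0(dz)\,m_s(d\gamma)$, where $P_0$ is a probability measure and $B_0,B\ge1$. Suppose also that $X_0$ and $\sigma(t)$ have finite moments. Then, with $C$ depending only on $B$,
\begin{align*}
\E\,\sigma(t)&\le(e^{Ct}-1)\,\E X_0+4e^{Ct}\log B_0\;,\\
\|\sigma(t)\|_{L^p}&\le e^{Ct}\big(\|X_0\|_{L^p}+4p+4\log B_0\big)\qquad(p\ge1)\;.
\end{align*}
\end{lem}

\noindent{\em Proof.} For fixed $z$, consider the jump process in which the event $(s,j,\om,w)$ occurs with intensity $Be^{\rho(w)^2/4}\,b(u_j(s),w,\om)M(w)$. By \eqref{energy}, its total rate satisfies $q(s)\le C_1(X_0+\sigma(s))$. Its law on the finite records in $[0,s]$ is $B^ke^{\sigma(s)/4-\int_0^sq}\,m_s$, and this measure has mass at most one. Under the law in the statement we thus have
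$$\E\,e^{\Phi(s)}\le B_0\;,\qquad\Phi(s):=\tfrac14\sigma(s)-C_1\int_0^s(X_0+\sigma(\tau))\,d\tau\;.$$
Jensen's inequality gives $\E\,\Phi(s)\le\log B_0$. Markov's inequality gives $\PP(\Phi(s)>\log B_0+x)\le e^{-x}$, hence $\|\Phi(s)_+\|_{L^p}\le\log B_0+p$. Now write
$$\sigma(s)=4\Phi(s)+4C_1\int_0^s(X_0+\sigma(\tau))\,d\tau\;.$$
Take the expectation, respectively the $L^p$ norm, and apply Gronwall's lemma.\qed

In our applications $\sigma(t)$ is at most $n+\sum_iv_i^2$, the sum running over the initial gas. So its moments are finite.

\step{The uniform bound.} The cluster is an exploration of the spheres $2,\dots,N$. The parameter is the initial state $z_1=(x_1,v_1)$ of sphere $1$, which is the first probe. Every removed sphere becomes a probe, and the probes follow the hard sphere dynamics among themselves. (On a record for which this dynamics breaks down, let them move freely from then on.) Then \eqref{energy} holds with $X_0=\rho(v_1)^2$, and $K^N_t=k\le\sigma(t)$.

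As in \eqref{flux}, the law of $(z_1,\gamma)$ is
\begin{equation}\label{law}
c_{N,k}\,a_t(\gamma)\,M(v_1)\,dz_1\,m_t(d\gamma)\;,\qquad c_{N,k}=\frac{(N-1)!\,\e^{2k}}{(N-1-k)!}\,\frac{Z_{N-1-k}}{Z_N}\;.
\end{equation}
By \eqref{Z}, $c_{N,k}\le2^{k+1}$, and $c_{N,k}\to1$ for fixed $k$. The factor $a_t(\gamma)$, which also depends on $z_1$ and $N$, now has the following meaning. Take a Gibbs gas of $N-1-k$ spheres at time $t$ and run it backwards, reinserting the recorded spheres. Then $a_t(\gamma)$ is the probability that no reinsertion creates an overlap and that the gas {\em avoids} the cluster. By this we mean that each of its spheres stays at distance greater than $\e$ from the cluster, except at the instant of its insertion.

The marginal law of $z_1$ is exactly $M(v_1)dz_1$, and $2^{k+1}\le4^k$ for $k\ge1$. So Lemma \ref{lem:gron} applies with $B_0=1$ and $B=4$. After enlarging $C$ we obtain
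\begin{equation}\label{unif}
\K^N_t\le e^{Ct}-1\;,\qquad\|K^N_t\|_{L^p}\le Cp\,e^{Ct}\;.
\end{equation}
Expanding the exponential, the second bound gives $\E\exp(ce^{-Ct}K^N_t)\le2$ for some $c>0$.

The argument extends to a symmetric non-equilibrium density whose marginals satisfy
\begin{equation}\label{marg}
f^N_j(s)\le B^jM^{\otimes j}\qquad(1\le j\le N,\ 0\le s\le t)\;.
\end{equation}
In this case we explore from time $t$ with reversed velocities. We make the same change of variables up to the exploration time $s$, use Liouville's equation, and integrate over the spheres not yet removed. The law of $(z_1,\gamma)$ then has density at most $f^N_{k+1}(t-s)\prod_ib_i$, with the marginal evaluated on the cluster. By conservation of energy this law is at most $B^{k+1}M(v_1)\,dz_1\,m_s(d\gamma)$. Lemma \ref{lem:gron} gives again the second bound in \eqref{unif}.

\step{Generic records.} Take a line issuing from a given point of space-time, with a velocity whose law has a density. Almost surely it does not meet, at any other time, a given finite family of segments. Indeed the bad velocities lie on countably many curves.

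Now consider an event at a probe of velocity $u$, and let $(u',w')$ be obtained from $(u,w)$ by \eqref{coll}. If $(\om,w)$ has a density, then so do $w$, $u'$, $w'$ and their pairwise differences. Set $\e=0$, let the motion between events be free, and apply these remarks to one event after another. For almost every record we find the following. The lines issuing from an event, forwards with velocities $u',w',w$ or backwards with velocity $w$, have no further intersection with each other, with the other segments of the construction, or with any finite family of segments fixed in advance.

Segments which do not meet at $\e=0$ are more than $\e$ apart for small $\e$. The two partners of an event separate in both directions of time, because $b>0$. In particular, for almost every record the cluster has no recollisions when $\e$ is small, and its velocities are then independent of $\e$.

\step{Inserting spheres.} The next lemma shows that a finite number of extra spheres does not affect the probability of avoidance.

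\begin{lem}\label{lem:ins}
In a time interval $[0,t]$, fix a finite family $\Gamma$ of segments of free motion and finitely many spheres to be inserted at given times. Suppose that all their times and velocities are independent of $\e$, and that their positions converge as $\e\to0$. Assume that
\begin{itemize}
\item[(a)] at $\e=0$ the free flights of the inserted spheres do not meet each other, and meet $\Gamma$ at most at their starting points;
\item[(b)] for small $\e$ these free flights avoid $\Gamma$.
\end{itemize}
Evolve the same Gibbs gas of $n\le N$ spheres with and without the insertions. With probability tending to one as $N\to\infty$, the insertions create no overlap, and the first evolution avoids $\Gamma$ if and only if the second does.
\end{lem}

\noindent{\em Proof.} We define an exploration with probes of types I and II, corresponding to the two evolutions. Each inserted sphere is a probe of type I. At an event $(s,j,\om,w)$, the probe $j$ takes the velocity $u'$, and two probes appear at the position of the removed sphere. One has the type of $j$ and velocity $w'$. The other has the opposite type and velocity $w$. Otherwise the probes move freely. Then \eqref{energy} holds with a constant $X_0$.

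We say that an {\em accident} occurs when
\begin{itemize}
\item[1.] two probes of the same type are within distance $\e$, other than the two partners at the instant of an event;
\item[2.] a probe is within distance $\e$ of $\Gamma$, other than at the instant of its insertion; or
\item[3.] a sphere is inserted within distance $\e$ of a sphere not yet removed.
\end{itemize}
Until the first accident, each evolution consists of the spheres not yet removed together with the probes of its own type. If there is no accident, both evolutions avoid $\Gamma$ exactly when the spheres not yet removed do so. It is therefore enough to show that accidents have vanishing probability.

The second evolution is stationary. So the probability that the first accident is of the third kind is $O(N\e^3)=O(\e)$.

Accidents of the first two kinds depend only on the record. By \eqref{flux} and Lemma \ref{lem:gron}, the mean length of the record is bounded uniformly in $N$. It thus suffices to consider records of a fixed length $k$. On these the law is at most $2^km_t$, and $m_t$ is a finite measure which does not depend on $\e$. By (a), (b) and the remarks on generic records, almost every record is free of such accidents for small $\e$. Dominated convergence ends the proof.\qed

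\step{Convergence.} We return to \eqref{law}. Let $\gamma$ have length $k$, and let $\gamma\oplus e$ be obtained by appending an event $e$ at a time $s>t_k$. We claim that, for almost every $(z_1,\gamma,e)$,
\begin{equation}\label{key}
a_s(\gamma\oplus e)-a_s(\gamma)\to0\;.
\end{equation}
Let $\Gamma$ be the path of the cluster in $[0,s]$, and let $\alpha$ be the probability that a Gibbs gas of $N-2-k$ spheres, without insertions, avoids $\Gamma$. The quantity $a_s(\gamma\oplus e)$ refers to this gas with $k+1$ insertions. By the remarks on generic records, Lemma \ref{lem:ins} applies with time reversed, and it gives $a_s(\gamma\oplus e)-\alpha\to0$.

The quantity $a_s(\gamma)$ refers to a gas with one more sphere and $k$ insertions. By \eqref{Z}, up to an error $O(\e)$ in total variation, this extra sphere is independent of the others, with uniform position and Maxwellian velocity. We treat it as a further insertion, at time $s$. For almost every state of this sphere the lemma applies again. Hence $a_s(\gamma)-\alpha\to0$, and \eqref{key} follows.

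After the $k$-th event, either nothing more happens before time $t$ or there is a next event. Applying \eqref{law} to these two cases we get, almost everywhere,
$$c_{N,k}\,a_{t_k}(\gamma)=c_{N,k}\,a_t(\gamma)+c_{N,k+1}\int_{t_k}^tds\sum_j\int b(u_j(s),w,\om)\,M(w)\,a_s(\gamma\oplus e)\,d\om\,dw\;,$$
where $e=(s,j,\om,w)$ and $t_0=0$. Put $\Lambda(s)=\sum_j\nu(u_j(s))$. Since $0\le a\le1$, dominated convergence and \eqref{key} give
$$a_t(\gamma)=a_{t_k}(\gamma)-\int_{t_k}^t\Lambda(s)\,a_s(\gamma)\,ds+o(1)\;,$$
with an error that is uniform for bounded $t$. By Gronwall's lemma, $a_t(\gamma)-a_{t_k}(\gamma)\,e^{-\int_{t_k}^t\Lambda}\to0$. For the empty record, $a_0\to1$. Induction on $k$, using \eqref{key} at each event, now yields
$$a_t(\gamma)\to e^{-\int_0^t\Lambda}\qquad\mbox{for almost every }(z_1,\gamma)\;.$$

For fixed $k$, conservation of energy bounds the density in \eqref{law} by a polynomial in the velocities times $M(v_1)\prod_iM(w_i)$. Dominated convergence gives
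$$\PP(K^N_t=k)\to\int p_k(v_1,t)\,M(v_1)\,dv_1\;,$$
where $p_k$ is the integral of $e^{-\int_0^t\Lambda}\,m_t$, at $\e=0$, over the records of length $k$. Decomposing at the first event, we have $p_0=e^{-\nu t}$ and
$$p_k(v,t)=\int_0^tds\,e^{-\nu(v)(t-s)}\int b\,M(v_1)\sum_{i+l=k-1}p_i(v',s)\,p_l(v_1',s)\,dv_1d\om\;.$$
Since $M(v')M(v_1')=M(v)M(v_1)$, the functions $p_kM$ solve \eqref{hier} with $f=M$. The limit above is therefore $\PP(K_t=k)$. By \eqref{unif}, the moments converge too. We collect these results in one statement.

\begin{thm}\label{thm:part}
Let $N\ge100$ hard spheres, with $N\e^2=1$, be distributed on the unit torus according to the Gibbs measure at inverse temperature $\beta$.
\begin{itemize}
\item[(i)] There are absolute constants $c,C>0$ such that, for all $N$ and all $t,x\ge0$,
$$\K^N_t\le e^{Ct/\sqrt\beta}-1\;,\qquad\PP\big(K^N_t>x\,e^{Ct/\sqrt\beta}\big)\le2e^{-cx}\;.$$
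\item[(ii)] For every $t\ge0$, $K^N_t$ converges as $N\to\infty$, in law and with all its moments, to the variable $K_t$ associated to the Maxwellian solution of \eqref{BE}. In particular,
$$\lim_{t\to\infty}\frac1t\log\lim_{N\to\infty}\K^N_t=\frac{r_1}{\sqrt\beta}\;.$$
\end{itemize}
The tail bound in (i) also holds out of equilibrium whenever the marginals satisfy \eqref{marg}, with $M$ the Maxwellian of inverse temperature $\beta$ and with constants depending on $B$.
\end{thm}

\section{Comparison with the numerical simulation}\label{sec:num}

Formula \eqref{form} determines $r_1$ quite accurately. Its second term vanishes on the span of the orthonormal functions $1$ and $\chi=(v^2-3)/\sqrt6$. Under the weight $|v-v_1|MM_1$, the quantities $|v-v_1|^2/2$ and $|v+v_1|^2/2$ are independent chi-squared variables with $4$ and $3$ degrees of freedom. It follows that
$$(1,A1)=\bar\nu\;,\qquad(1,A\chi)=\bar\nu/\sqrt{24}\;,\qquad(\chi,A\chi)=-\bar\nu/24\;.$$
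The larger eigenvalue of this matrix gives $r_1\ge\bar\nu\,(23+\sqrt{721})/48$.

For an upper bound, write $\varphi=a+\varphi^\perp$ with $a$ constant and $(1,\varphi^\perp)=0$. The first term of \eqref{form} is nonpositive on $\varphi^\perp$, so
$$(\varphi,A\varphi)\le\bar\nu a^2+2|a|\,\|\nu-\bar\nu\|\,\|\varphi^\perp\|\;.$$
Hence $2r_1\le\bar\nu+(\bar\nu^2+4\|\nu-\bar\nu\|^2)^{1/2}$. By Mehler's formula, $\nu$ is obtained from the radial function $q(v)=\pi\sqrt2\,|v|$ by multiplying its Hermite component of degree $j$ by $2^{-j/2}$. Since $(1,q)=\bar\nu$, $(\chi,q)^2=\bar\nu^2/6$ and $\|q\|^2=3\pi\bar\nu^2/8$, we have
$$\frac{\|\nu-\bar\nu\|^2}{\bar\nu^2}\le\frac1{24}+\frac1{16}\Big(\frac{3\pi}8-\frac76\Big)<0.0424\;.$$
Finally, $\bar\nu=(1,A1)\le\kappa r_1$. Altogether,
$$1.0385<r_1/\bar\nu<1.0408\;,\qquad\kappa>0.96\;.$$

Case 1 of the simulations in \cite{APST} is a Maxwellian with $\beta=3$. For it, Theorem \ref{thm:eq} gives
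$$4.25-\frac{0.041}t<\frac1t\log(1+\K_t)<4.261\qquad\mbox{for all }t>0\;.$$
The values reported there for $N=101135$, in a box with reflecting walls, are $4.199$, $4.223$, $4.233$ and $4.230$ at $t=0.4$, $0.8$, $1.2$ and $1.6$. All four lie in this range. The value $4.191$ at $t=2$ lies below it. At that time the cluster already contains more than four per cent of the particles, so the deviation is plausibly a finite size effect.

\end{document}
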